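\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,width=15cm,left=3cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Sharp Spectral Inequality in Planar Lipschitz Domains}
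\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Lebeau--Robbiano spectral inequality, with the optimal constant
$e^{C\sqrt\lambda}$, for the Dirichlet Laplacian in every bounded Lipschitz
domain of the plane, and in every domain bounded by finitely many chord-arc
curves. No starshapedness is assumed. The proof combines a Pohozaev-type
identity whose boundary term has a sign with a complex deformation of the
domain. An example with shrinking tubes shows that a rectifiable boundary is
not enough.
\end{abstract}

\section{Introduction and Main Results}

This paper is about linear combinations of Dirichlet eigenfunctions in plane
domains with rough boundary. We ask how small such a combination can be on a
disc, compared with its norm on the whole domain, and we look for the sharp
order of this ratio as the frequency grows.

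Let $\Omega\subset\R^2=\C$ be a bounded domain whose boundary consists of
finitely many disjoint Jordan curves. For each of these curves $\Gamma$, let
$f_\Gamma$ map the unit disc conformally onto the component of
$(\C\cup\{\infty\})\setminus\Gamma$ that contains $\Omega$. Our only
hypothesis is that, for some $p\in(1,\infty)$ and every $\Gamma$,
\begin{equation}\label{eq:hp}
 \limsup_{r\to1^-}\int_0^{2\pi}|f_\Gamma'(re^{ix})|^p\dd x<+\infty .
\end{equation}
It holds when the curves are chord-arc, see \cite{JK} and
\cite[Chapter 7]{Po}. In particular it holds for \textbf{every Lipschitz
domain}, whatever its Lipschitz constant. We write $E_\lambda(\Omega)$ for the
span of the Dirichlet eigenfunctions of $-\Delta$ in $\Omega$ with eigenvalue
at most $\lambda$. Given an open disc $B\subset\Omega$, the \emph{spectral
inequality} states that, for some $C>0$,
\begin{equation}\label{eq:LR}
 \|f\|_{L^2(\Omega)}\le Ce^{C\sqrt\lambda}\,\|f\|_{L^2(B)}
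 \qquad\text{for all }\lambda>0,\ f\in E_\lambda(\Omega).
\end{equation}

In smooth domains of any dimension, \eqref{eq:LR} goes back to Lebeau and
Robbiano \cite{LR}, and was stated in this form in \cite{JL,LZ}. The order
$\sqrt\lambda$ cannot be lowered \cite{JL}. The inequality is a basic tool in
the control of the heat equation, where it gives the cost $e^{C/T}$ in a short
time $T$ \cite{Mi}. The classical proofs, like the parabolic approach of
\cite{FI}, require a $C^2$ boundary. For boundaries of class $W^{2,\infty}$ we
refer to \cite{BM,CLL}.

The closest result to ours is due to Apraiz, Escauriaza, Wang and Zhang
\cite[Theorem 3]{AEWZ}. They prove \eqref{eq:LR} in Lipschitz domains that are
\emph{locally starshaped}: every boundary point has to lie in an open ball
whose intersection with $\Omega$ is starshaped about the centre of the ball.
This covers convex domains, $C^1$ domains, Lipschitz polyhedra and Lipschitz
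constants smaller than $1/2$. Starshapedness is what makes the Almgren
frequency monotone up to the boundary, as in \cite{AEK,KN}. For a general
Lipschitz domain, \eqref{eq:LR} appears in \cite{AEWZ} as a hypothesis, and the
question of its validity is left open. Control results for other non-smooth
domains can be found in \cite{Ba,Zh}. Our main result answers the question in
the plane.

\begin{theorem}\label{thm:main}
Under assumption \eqref{eq:hp}, inequality \eqref{eq:LR} holds for every open
disc $B\subset\Omega$, with $C$ depending only on $\Omega$ and $B$. In
particular, it holds in every bounded Lipschitz domain of $\R^2$.
\end{theorem}

The results that \cite{AEWZ} derives from \eqref{eq:LR} are therefore
unconditional in planar Lipschitz domains. We record two of them.

\begin{corollary}\label{cor:cost}
Assume \eqref{eq:hp} and let $E\subset\Omega$ have positive measure. There is
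$C>0$ such that
$\|f\|_{L^2(\Omega)}\le Ce^{C\sqrt\lambda}\|f\|_{L^1(E)}$ for all
$f\in E_\lambda(\Omega)$, and
\[
 \|e^{T\Delta}u_0\|_{L^2(\Omega)}\le Ce^{C/T}\int_0^T
 \|e^{t\Delta}u_0\|_{L^1(E)}\dd t
 \qquad\text{for all }T\in(0,1],\ u_0\in L^2(\Omega).
\]
\end{corollary}

The range $p>1$ in \eqref{eq:hp} is the best possible.

\begin{theorem}\label{thm:tubes}
There is a Jordan domain with rectifiable boundary, so that \eqref{eq:hp} holds
with $p=1$, in which \eqref{eq:LR} fails for some disc $B$.
\end{theorem}

Like Felli and Ognibene \cite{FO}, we rely on the sign of a boundary term. In a domain with
a shrinking tube, they do not try to estimate the boundary term of the Pohozaev
identity. They show that it has a sign on a family of approximating domains,
because the section of the tube is starshaped. The resulting inequality is
uniform in the geometry, and lower order terms are absorbed by Poincar\'e-type
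inequalities. Our argument has similar features, with two main differences.

First, the radial multiplier is replaced by the gradient of a harmonic function
$\phi$, and starshapedness by the condition that $\phi$ increases in the
direction of the inner normal. Such a function exists in conformal coordinates.
We use the identity with the weight $e^{2\phi}$, rather than through a
frequency quotient, and we keep the boundary term, since it yields a Hardy
inequality.

Second, we have to reach the order $\sqrt\lambda$. The eigenvalue term is too
large to be absorbed as a potential. The usual commutator argument leaves an
error that is linear in the Hessian of $\phi$. Near a Lipschitz boundary this
Hessian is square summable over the dyadic scales, but in general not summable.
We remove the error instead of estimating it. Each eigenfunction is continued
to $\C^2$, restricted to a slightly deformed copy of the domain, and multiplied
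by an exponential factor. The deformation is chosen so that the new equation
has the same characteristic points as the weighted Laplacian. All eigenvalues
are handled at once by working in a Hilbert algebra.

Several tools come from elsewhere. Harmonic Carleman weights in the plane are
familiar from inverse problems \cite{Bu,IUY}, and complex deformations from
analytic microlocal analysis \cite{Sj}. The continuation to $\C^2$ is Vekua's
\cite{Ve}, and the weight is built with the algorithm of Rubio de Francia
\cite{RdF}. Our linear estimate is in the spirit of \cite{CMS,AA}. The method
is specific to two dimensions, and we only treat the Dirichlet condition.

After the preliminaries of Section \ref{sec:prelim}, we prove the Pohozaev-type
identity in Section \ref{sec:poho} and the Hardy-type inequalities in Section
\ref{sec:hardy}. The deformation is constructed in Section \ref{sec:deform} and
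is used in Section \ref{sec:normal} to bound normal derivatives. Theorems
\ref{thm:main} and \ref{thm:tubes} are proved in Sections \ref{sec:proof} and
\ref{sec:tubes}. The appendix contains the linear estimate and a standard lemma
on holomorphic functions.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $\T=\R/2\pi\mathbb Z$, $z=x+iy$,
$\partial=\frac12(\partial_x-i\partial_y)$ and
$\db=\frac12(\partial_x+i\partial_y)$. Unless we say otherwise, $C$ and $c$ are
positive constants that depend only on $\Omega$. In particular they do not
depend on the parameters $\Lambda$, $n$, $\delta$, $\eps$ introduced below.

\subsection{Collars and Approximating Domains}

For a boundary curve $\Gamma$, put $F(z)=f_\Gamma(e^{iz})$. We fix
$h\in(0,1/8)$ so small that the collars $F(\T\times(0,8h))$ are contained in
$\Omega$ and pairwise disjoint. All the collars are treated in the same way, so
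we omit $\Gamma$ from the notation. For $0<\delta<h/8$ let
\[
 \Omega_\delta:=\Omega\setminus\bigcup_\Gamma F(\T\times(0,\delta]),\qquad
 K:=\Omega\setminus\bigcup_\Gamma F(\T\times(0,h/4)),\qquad
 S_\delta:=\T\times[\delta,h].
\]
The domains $\Omega_\delta$ have analytic boundary and increase to $\Omega$ as
$\delta\to0$. The set $K$ is compact and is contained in each of them.

\subsection{The Algebra \texorpdfstring{$\A$}{A} and the Space
\texorpdfstring{$\HH$}{H}}\label{sec:algebra}

Let $\Lambda\ge1$, let $\lambda_1,\dots,\lambda_n$ be distinct numbers in
$(0,\Lambda)$, and put $t_i=\lambda_i/\Lambda$. We denote by $\A$ the space
$\C^n$ with the componentwise product and the norm
\[
 \|a\|:=\inf\Big\{\Big(\sum_{j\ge0}(1+j)^2|\alpha_j|^2\Big)^{1/2}:\
 \sum_{j\ge0}\alpha_jt_i^j=a_i\ \text{ for }i=1,\dots,n\Big\}.
\]
The power series with $\sum(1+j)^2|\alpha_j|^2<\infty$ form a Hilbert space on
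which multiplication is bounded, and $\A$ is its quotient by a closed ideal.
Hence $\|\cdot\|$ is a Hilbert norm and, for an absolute constant $C_0$,
\[
 \|ab\|\le C_0\|a\|\|b\|,\qquad |a_i|\le C_0\|a\|,\qquad \|1\|\le1 .
\]
The element $\mu:=(\lambda_1,\dots,\lambda_n)$ satisfies $\|\mu\|\le2\Lambda$.
We denote by $\HH$ the space $\C^n$ with the dual norm
\begin{equation}\label{eq:dual}
 |U|:=\sup_{\|a\|\le1}\Big|\sum_ia_iU_i\Big|
 =\Big(\sum_{j\ge0}(1+j)^{-2}\Big|\sum_it_i^jU_i\Big|^2\Big)^{1/2}.
\end{equation}
This is also a Hilbert norm, and $|aU|\le C_0\|a\||U|$ for $a\in\A$ and
$U\in\HH$.

\subsection{Norms over Whitney Rectangles}

For $k\ge0$ and a closed dyadic arc $I\subset\T$ of length $2\pi2^{-k}$, put
$\ell=2^{1-k}h$ and $Q=I\times[\ell,2\ell]$. We call $Q$ a rectangle of level
$k$, and write $I_Q=I$ and $Q^*=\{z:\operatorname{dist}(z,Q)\le\ell/2\}$. The
rectangles cover $\T\times(0,4h]$. For nonnegative numbers $a_Q$, let
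\[
 \|a_Q\|_N:=\Big\|\sup_Qa_Q\mathbf 1_{I_Q}\Big\|_{L^p(\T)},\qquad
 \|a_Q\|_S:=\Big\|\Big(\sum_Qa_Q^2\mathbf 1_{I_Q}\Big)^{1/2}\Big\|_{L^p(\T)}.
\]
Clearly $\|a_Q\|_N\le\|a_Q\|_S$, and each term is at most
$C\ell^{-1/p}\|a_Q\|_N$. For a function $G$ with values in a finite dimensional
Hilbert space we set
\begin{gather*}
 |G|_Q:=\sup_Q\|G\|,\qquad \langle G\rangle_Q:=|G|_Q+\ell|\nabla G|_Q,\\
 [G]_Q:=\ell|\nabla G|_Q+\ell^{3/2}\sup_{z,z'\in Q}
 \frac{\|\nabla G(z)-\nabla G(z')\|}{|z-z'|^{1/2}},\qquad
 \|G\|_*:=\big\||G|_Q\big\|_N+\big\|[G]_Q\big\|_S .
\end{gather*}
For $\A$-valued functions we have the product rule
\begin{equation}\label{eq:product}
 [G_1G_2]_Q\le C\big([G_1]_Q\langle G_2\rangle_Q+\langle G_1\rangle_Q[G_2]_Q\big).
\end{equation}

We use the following classical facts, see \cite{FS,GR,St}. They hold for every
exponent in $(1,\infty)$, with constants that do not depend on the dimension of
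the target Hilbert space.
\begin{itemize}
\item[(F1)] The Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\T)$
and on $L^p(\T;\ell^2)$. Consequently, if $a_Q$ is replaced by the sum of
$a_{Q'}$ over the $Q'$ within a fixed hyperbolic distance of $Q$, both norms
above grow by at most a constant factor.
\item[(F2)] The projections onto the positive and the negative Fourier modes
are bounded on $L^p(\T)$.
\item[(F3)] If $A$ is harmonic in $\{y>0\}$ and
$\sup_y\|A(\cdot,y)\|_{L^p}\le1$, then the nontangential maximal function, the
area integral and the $g$-function of $A$ are bounded in $L^p$. Thus
\[
 \Big\|\sup_{Q^*}\|A\|\Big\|_N+\Big\|\ell\sup_{Q^*}\|\nabla A\|\Big\|_S
 +\|A\|_*+\Big\|\Big(\int_0^{4h}t\|\nabla A(\cdot,t)\|^2\dd t\Big)^{1/2}
 \Big\|_{L^p}\le C .
\]
\end{itemize}
The negative Fourier modes of $F'$ sum to a function that is holomorphic in
$\{y<8h\}$. By \eqref{eq:hp}, (F3) applies to the remaining part. Therefore
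\begin{equation}\label{eq:F}
 \Big\|\sup_{Q^*}|F'|\Big\|_N+\Big\|\ell\sup_{Q^*}|F''|\Big\|_S\le C .
\end{equation}
The rest of the proof of Theorem \ref{thm:main} uses \eqref{eq:hp} only through
\eqref{eq:F}.

\section{A Pohozaev-Type Identity}\label{sec:poho}

For a real harmonic function $\phi$ on $\T\times(0,\infty)$ we write
\[
 q:=2\partial\phi,\qquad \kappa:=|q|=|\nabla\phi|,\qquad \tau:=\partial_y\phi .
\]
The function $q$ is holomorphic. In this section we prove the identity below,
and then construct weights for which its last term is nonnegative.

\begin{proposition}\label{prop:poho}
Let $V\in C^2(S_\delta)$ be real valued, equal to zero on $\{y=\delta\}$ and
near $\{y=h\}$. Then
\begin{equation}\label{eq:poho}
 \int_{S_\delta}|\partial\db V|^2e^{2\phi}
 =\int_{S_\delta}|\db^2V+\bar q\,\db V|^2e^{2\phi}
 +\frac18\int_{\{y=\delta\}}\tau|\nabla V|^2e^{2\phi}\dd x .
\end{equation}
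\end{proposition}

\begin{proof}
Let $g=e^\phi\db V=g_1+ig_2$. Then
\begin{equation}\label{eq:g}
 \partial g-g\,\partial\phi=e^\phi\partial\db V,\qquad
 \db g+g\,\db\phi=e^\phi(\db^2V+\bar q\,\db V).
\end{equation}
Expanding the squares gives
\[
 |\partial g-g\,\partial\phi|^2-|\db g+g\,\db\phi|^2
 =(\partial_xg_1\,\partial_yg_2-\partial_yg_1\,\partial_xg_2)
 -\tfrac12\nabla\phi\cdot\nabla|g|^2 .
\]
The Jacobian integrates to zero, because $g_1=\frac12e^\phi\partial_xV$
vanishes on $\{y=\delta\}$. Since $\Delta\phi=0$, the last term integrates to
$\frac12\int_{\{y=\delta\}}\tau|g|^2\dd x$. Finally
$|g|^2=\frac14e^{2\phi}|\nabla V|^2$.
\end{proof}

\begin{remark}
For the radial weight $-\log|z-z_0|$, the derivative along the inner normal is
nonnegative exactly where $(z-z_0)\cdot\nn\ge0$, with $\nn$ the outer normal.
So the condition $\tau\ge0$ plays the role that starshapedness has in
\cite{FO}.
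\end{remark}

\subsection{Admissible Weights}

Given $L>1$, we call $\phi$ \emph{$L$-admissible} if
\begin{equation}\label{eq:adm}
 0<\kappa\le L\tau\qquad\text{and}\qquad
 \kappa(x,y)\le L\kappa(x,y')\quad\text{for }0<y'\le y .
\end{equation}
In that case $|\arg(iq)|\le\theta\pi/2$ for some $\theta=\theta(L)<1$. The
Schwarz lemma, applied to $(iq)^{1/\theta}$, gives
\begin{equation}\label{eq:schwarz}
 |q'|\le\theta\kappa/y .
\end{equation}
It follows that $y\kappa(x,y)$ is increasing in $y$, that $\kappa$ is
comparable to a constant on each $Q^*$, that $|q^{(k)}|\le C_k\kappa/y^k$, and
that
\begin{equation}\label{eq:intk}
 \int_0^y\kappa(x,y')\dd y'\le\frac{y\kappa(x,y)}{1-\theta}.
\end{equation}

\begin{lemma}\label{lem:weight}
There is $L=L(p)$ such that to each nonnegative $u\in L^p(\T)$, $u\neq0$, one
can associate an $L$-admissible $\phi$ with the following properties.
\begin{itemize}
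\item[(i)] If $u\ge a$ on $I_Q$, then $\kappa\ge ca$ on $Q$.
\item[(ii)] $\sup_{y\le h}|\phi|+\|\sup_{Q^*}\kappa\|_N
+\|\ell\sup_{Q^*}|q'|\|_S\le C\|u\|_{L^p}$.
\item[(iii)] The map $u\mapsto q$ is continuous from $L^p$ to the topology of
locally uniform convergence.
\end{itemize}
\end{lemma}

\begin{proof}
Let
\[
 \mathcal Cu(z)=\frac1{2\pi}\int_\T\frac{1+e^{i(z-s)}}{1-e^{i(z-s)}}\,u(s)\dd s,
 \qquad Tu(x)=\sup_{y>0}|\mathcal Cu(x+iy)| .
\]
For real $u$, the real part of $\mathcal Cu(\cdot+iy)$ is the Poisson integral
$P_yu$, and the imaginary part has mean zero. By (F2) and (F3), the sublinear
operator $T$ is bounded on $L^p$, say by $L/2\ge1$. Put
$v=\sum_{k\ge0}L^{-k}T^ku$. Then $v\ge u$, $\|v\|_{L^p}\le2\|u\|_{L^p}$ and
$Tv\le Lv$. Moreover $v$ depends continuously on $u$, since
$|Tu-Tu'|\le T(u-u')$.

Define $\phi$ by $q=-i\mathcal Cv$ and $\phi(ih)=0$. It is periodic in $x$,
because $\partial_x\phi=\Im\mathcal Cv$ has mean zero. We have
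$\tau(\cdot,y)=P_yv$, which gives (i). For $0<y'<y$,
\[
 \kappa(\cdot,y)\le P_{y'}|\mathcal Cv(\cdot+i(y-y'))|\le LP_{y'}v
 =L\tau(\cdot,y').
\]
This gives the second condition in \eqref{eq:adm}, and the first follows as
$y'\to y$. The bounds on $\kappa$ and $q'$ in (ii) come from (F2) and (F3).
They imply $|\nabla\phi|\le Cy^{-1/p}\|u\|_{L^p}$, and hence the bound on
$\phi$. Property (iii) is clear.
\end{proof}

From now on, admissible means $L$-admissible with this value of $L$.

\section{Hardy-Type Inequalities}\label{sec:hardy}

For an admissible weight and an $\HH$-valued function $V$, put
\[
 R[V]:=V+\frac{\partial V}{q}+\frac{\db V}{\bar q},\qquad
 \E[V]:=|\db^2V+\bar q\,\db V|+\kappa^2|R[V]|
 +\frac{\kappa}{1+\kappa y}|\nabla V|+\frac\kappa y|V| .
\]

\begin{proposition}\label{prop:hardy}
Let $\phi$ be admissible, and let $V\in C^2(S_\delta;\HH)$ vanish on
$\{y=\delta\}$ and near $\{y=h\}$. Then
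\[
 \int_{S_\delta}\E[V]^2e^{2\phi}
 +\int_{\{y=\delta\}}\kappa|\nabla V|^2e^{2\phi}\dd x
 \le C\int_{S_\delta}|\Delta V|^2e^{2\phi}.
\]
\end{proposition}

\begin{proof}
Taking coordinates in an orthonormal basis, and then real and imaginary parts,
we may assume that $V$ is real valued. Let $J$ be the integral on the right.
The boundary term and the first term of $\E[V]$ are controlled by
\eqref{eq:poho} and \eqref{eq:adm}.

\emph{The gradient.} With $g=e^\phi\db V$ we have
$\db|g|^2=\bar g(\db g+g\,\db\phi)+g\,\overline{(\partial g-g\,\partial\phi)}$.
So \eqref{eq:g} and \eqref{eq:poho} give
\[
 \int_{S_\delta}\big|\nabla|g|\big|^2+\int_{\{y=\delta\}}\tau|g|^2\dd x\le CJ .
\]
On each vertical line we apply the elementary inequality
\[
 \int_0^\infty\frac{\psi(s)^2}{(s+a)^2}\dd s
 \le4\int_0^\infty\psi'(s)^2\dd s+\frac2a\psi(0)^2
\]
to $\psi(s)=|g(x,\delta+s)|$, with $a=1/\tau(x,\delta)$. By \eqref{eq:adm},
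$a\le L^2/\kappa(x,y)$ for every $y\ge\delta$. Hence
\begin{equation}\label{eq:grad}
 \int_{S_\delta}\frac{\kappa^2}{(1+\kappa y)^2}|\nabla V|^2e^{2\phi}\le CJ .
\end{equation}

\emph{The region $\kappa y\le3L$.} Since $\kappa y$ increases with $y$, this
region meets each vertical line of $S_\delta$ in an interval starting at
$\delta$, or not at all. On this interval, \eqref{eq:adm} and \eqref{eq:intk}
show that $\kappa e^\phi(x,y)\le C\kappa e^\phi(x,y')$ for $y'\le y$. Therefore
\[
 \kappa e^\phi|V|(x,y)\le C\int_\delta^y\kappa e^\phi|\partial_yV|(x,y')\dd y' .
\]
By the classical Hardy inequality and \eqref{eq:grad}, the integral of
$\kappa^2y^{-2}|V|^2e^{2\phi}$ over the region is at most $CJ$. The same
follows for $\kappa^4|R[V]|^2e^{2\phi}$, because here
$\kappa^2|R[V]|\le C(\kappa|V|/y+\kappa|\nabla V|)$.

\emph{The region $\kappa y>3L$.} Here $\tau\ge3/y$, so \eqref{eq:schwarz} gives
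$\partial_y(\kappa^3e^{2\phi})\ge\tau\kappa^3e^{2\phi}$. Write $R=R[V]$,
multiply by $|R|^2$ and integrate by parts on each vertical line. The term at
the lower endpoint is nonpositive, and $R=0$ near $y=h$. By the Cauchy--Schwarz
inequality,
\[
 \int_{\{\kappa y>3L\}}\kappa^4|R|^2e^{2\phi}
 \le C\int_{\{\kappa y>3L\}}\kappa^2|\nabla R|^2e^{2\phi}.
\]
Now $R$ is real and
\[
 \db R=\frac{\db^2V+\bar q\,\db V}{\bar q}+\frac{\partial\db V}{q}
 -\frac{\overline{q'}}{\bar q^2}\,\db V .
\]
So the last integral is at most $CJ$, by \eqref{eq:poho}, \eqref{eq:schwarz}
and \eqref{eq:grad}. Finally, in this region
$\kappa|V|/y\le C(\kappa^2|R|+|\nabla V|/y)$.
\end{proof}

\section{A Complex Deformation of the Collar}\label{sec:deform}

Let $\eta$ be an $\A$-valued function of class $C^2$ such that
\begin{equation}\label{eq:eta}
 \|\eta\|/y+\|\nabla\eta\|+y\|\nabla^2\eta\|\le C\eps ,
\end{equation}
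with $\eps$ small. We define the $\A$-valued functions
\begin{equation}\label{eq:num}
 \Phi_\eta:=\sum_{k\ge0}\overline{F^{(k+1)}}\,\frac{\eta^k}{k!},\qquad
 \nu_\eta:=\frac{\partial\eta}{1+\db\eta},\qquad
 m_\eta:=\frac\mu4F'\,\Phi_\eta\,(1+\db\eta).
\end{equation}
The series converges by the Cauchy estimates, and $1+\db\eta$ is invertible in
$\A$. If $\tilde F(\zeta):=\overline{F(\bar\zeta)}$, the components of
$\Phi_\eta$ are $\tilde F'(\bar z+\eta_i)$. Note that
$\nabla\Phi_\eta=\Psi\,\nabla(\bar z+\eta)$, where $\Psi$ is the same series
with $F''$ in place of $F'$. The Cauchy estimates then give
\begin{equation}\label{eq:Phi}
 \langle\Phi_\eta\rangle_Q\le C\sup_{Q^*}|F'|,\qquad
 [\Phi_\eta]_Q\le C\ell\sup_{Q^*}|F''| .
\end{equation}
This section is devoted to the following result.

\begin{proposition}\label{prop:deform}
There is $\eps_0>0$, depending only on $\Omega$, with the following property.
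For $0<\eps\le\eps_0$, $0<\delta<h/8$, and $\Lambda,\lambda_1,\dots,\lambda_n$
as in Section \ref{sec:algebra}, there are an admissible weight $\phi$ and
functions $\omega,\eta\in C^2(S_\delta;\A)$ such that, on $S_\delta$, estimate
\eqref{eq:eta} holds,
\begin{gather}
 |\phi|+\|\omega\|+y^{1/p}\kappa\le C\eps^{-1}\sqrt\Lambda,\label{eq:size}\\
 \|\nabla\omega\|+y\|\nabla^2\omega\|
 +\sqrt\Lambda\Big(1+\sup_{Q^*}|F'|\Big)\le C\eps\kappa
 \qquad\text{on each }Q\cap S_\delta,\label{eq:small}
\end{gather}
and, with $\nu=\nu_\eta$ and $m=m_\eta$,
\begin{equation}\label{eq:eik}
 (\partial\omega-q-\nu\db\omega)\,\db\omega+m=0,\qquad
 (\partial\omega+\nu\bar q-\nu\db\omega)(\db\omega-\bar q)+m=0 .
\end{equation}
\end{proposition}

\subsection{The Linear Problem}

We look for $\eta$ in the form $\eta=D/\bar q$. Then
$\partial\eta=\partial D/\bar q$, so that
$\nu\bar q=\partial D-\nu\bar q\,\db\eta$. The equations \eqref{eq:eik} become
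\begin{equation}\label{eq:system}
 \db\omega=\mathcal G_1:=\frac m{q-\partial\omega+\nu\db\omega},\qquad
 \partial(\omega+D)=\mathcal G_2:=\nu(\bar q\,\db\eta+\db\omega)
 +\frac m{\bar q-\db\omega}.
\end{equation}
The linear part is handled by the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:linear}
To each $G=(G_1,G_2)$ of class $C^{1,1/2}$, with values in $\A^2$ and support
in $\{\delta/2\le y\le2h\}$, one can associate linearly a pair $(\omega,D)$ of
class $C^{2,1/2}$ on $\{y\ge0\}$ such that
\begin{gather*}
 \db\omega=G_1,\qquad\partial(\omega+D)=G_2,\qquad D(\cdot,0)=0,\qquad
 \omega(ih)=0,\\
 \|\nabla\omega\|_*+\|\nabla D\|_*\le C\|G\|_* .
\end{gather*}
For fixed $\delta$, the map $G\mapsto(\omega,D)$ is continuous from $C^{1,1/4}$
to $C^2_{\rm loc}(\{y>0\})$.
\end{lemma}

\subsection{The Fixed Point}

The gradients in Lemma \ref{lem:linear} are controlled in $L^p$, whereas
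\eqref{eq:eta} and \eqref{eq:small} are pointwise bounds. To bridge this gap,
we let the weight depend on the unknown.

\begin{proof}[Proof of Proposition \ref{prop:deform}]
Let $\mathcal K$ be the set of all $G$ as in Lemma \ref{lem:linear} with
$\|G\|_*\le\sqrt\Lambda$. It is convex. It is compact in $C^{1,1/4}$, since
$\A$ has finite dimension and the supports meet only finitely many rectangles.
Given $G\in\mathcal K$, let $(\omega,D)$ be the associated pair.

\emph{Step 1: the weight.} We only consider rectangles that meet
$\{y\ge\delta/2\}$. For these, put
\[
 a_Q:=\sup_Q\Big(\|\nabla\omega\|+\|\nabla D\|+\frac{\|D\|}y
 +y\|\nabla^2\omega\|+y\|\nabla^2D\|\Big)
 +\sqrt\Lambda\Big(1+\sup_{Q^*}|F'|\Big).
\]
Since $D(\cdot,0)=0$, for every $x\in I_Q$ we have
\[
 \sup_Q\frac{\|D\|}y\le C\sup_{0<y\le2\ell}\|\nabla D(x,y)\|+C|\nabla D|_Q .
\]
Hence $\|a_Q\|_N\le C\sqrt\Lambda$, by Lemma \ref{lem:linear} and \eqref{eq:F}.
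Let $\phi$ be the weight that Lemma \ref{lem:weight} associates with
$u=\eps^{-1}\sup_Qa_Q\mathbf 1_{I_Q}$. Then
\begin{equation}\label{eq:aQ}
 a_Q\le C\eps\kappa\ \text{ on }Q,\qquad
 \sup_{y\le h}|\phi|+\Big\|\sup_{Q^*}\kappa\Big\|_N
 +\Big\|\ell\sup_{Q^*}|q'|\Big\|_S\le C\eps^{-1}\sqrt\Lambda .
\end{equation}
This gives \eqref{eq:small}, and also \eqref{eq:eta} for $\eta:=D/\bar q$. It
gives \eqref{eq:size} as well, once we note that
$\|\nabla\omega\|\le Cy^{-1/p}\sqrt\Lambda$ and $\omega(ih)=0$.

\emph{Step 2: the nonlinear terms.} Let $Y$ be the vector whose entries are
$\partial\eta$, $\db\eta$, and the quotients by $q$ and by $\bar q$ of
\[
 \partial\omega,\qquad\db\omega,\qquad\sqrt\Lambda\,F',\qquad
 \sqrt\Lambda\,\Phi_\eta .
\]
By \eqref{eq:aQ} and \eqref{eq:Phi}, $\langle Y\rangle_Q\le C\eps$. Put
$\kappa_Q=\sup_{Q^*}\kappa$ and
\[
 s_Q:=[\nabla\omega]_Q+[\nabla D]_Q+\sqrt\Lambda\,\ell\sup_{Q^*}|F''|
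 +\eps\,\ell\sup_{Q^*}|q'| .
\]
Then $\|s_Q\|_S\le C\sqrt\Lambda$, and we claim that
\begin{equation}\label{eq:Y}
 \kappa_Q[Y]_Q\le Cs_Q .
\end{equation}
Indeed, all the entries except $\db\eta$ have the form $Z/q$ or $Z/\bar q$,
with $\langle Z\rangle_Q\le C\eps\kappa_Q$ and $[Z]_Q\le Cs_Q$. For these,
\eqref{eq:Y} follows from \eqref{eq:product} and the bound
$[1/q]_Q\le C\kappa_Q^{-2}\ell\sup_{Q^*}|q'|$. The remaining entry is
\[
 \db\eta=\frac{\db D}{\bar q}-\frac D\ell\cdot\frac{\ell\,\overline{q'}}{\bar q^2}.
\]
Its first term has the form just treated. In the second term, the quantity
$|\cdot|_Q+[\,\cdot\,]_Q$ is at most $C\eps\kappa_Q$ for the first factor, and
at most $C\kappa_Q^{-2}\ell\sup_{Q^*}|q'|$ for the second. This proves
\eqref{eq:Y}.

From \eqref{eq:num} and \eqref{eq:system} we see that
$\mathcal G_1=q\,\Theta_1(Y)$ and $\mathcal G_2=\bar q\,\Theta_2(Y)$. Here
$\Theta_1$ and $\Theta_2$ are fixed rational functions of $Y$ and
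$\mu/\Lambda$. They are affine in $\mu/\Lambda$, regular at $Y=0$, and vanish
there to second order. Hence, for small $\eps$,
\[
 \langle\Theta_k(Y)\rangle_Q\le C\eps^2,\qquad
 [\Theta_k(Y)]_Q\le C\eps[Y]_Q .
\]
By \eqref{eq:product} and \eqref{eq:Y},
\begin{equation}\label{eq:Gk}
 |\mathcal G_k|_Q\le C\eps^2\kappa_Q,\qquad[\mathcal G_k]_Q\le C\eps s_Q .
\end{equation}

\emph{Step 3: conclusion.} Let $\vartheta(y)$ be a smooth cut-off function,
equal to $1$ on $[\delta,h]$ and supported in $[\delta/2,2h]$, with
$|\vartheta^{(k)}|\le Cy^{-k}$ for $k\le2$. Put
$\mathcal T(G):=\vartheta\,(\mathcal G_1,\mathcal G_2)$. The derivatives of
$\vartheta$ add $C\eps^2\kappa_Q$ to the second bound in \eqref{eq:Gk}, but
only on a bounded number of levels. Thus
\[
 \|\mathcal T(G)\|_*\le C\eps^2\|\kappa_Q\|_N+C\eps\|s_Q\|_S
 \le C\eps\sqrt\Lambda .
\]
So $\mathcal T$ maps $\mathcal K$ into itself, provided $\eps\le\eps_0$.

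The function $u$ is built from finitely many $a_Q$, and these involve only two
derivatives of $(\omega,D)$. By Lemmas \ref{lem:linear} and
\ref{lem:weight}(iii), $\mathcal T$ is continuous from $\mathcal K$ to $C^1$.
Since $\mathcal K$ is compact in $C^{1,1/4}$, it is also continuous into
$C^{1,1/4}$. Schauder's theorem provides a fixed point. It solves
\eqref{eq:system}, and hence \eqref{eq:eik}, on $S_\delta$.
\end{proof}

\section{Estimates on the Normal Derivative}\label{sec:normal}

Let $\Lambda\ge1$ and $f\in E_{\Lambda/4}(\Omega_\delta)$, $f\ne0$. Let
$\lambda_1,\dots,\lambda_n$ be the distinct eigenvalues of $\Omega_\delta$ in
$(0,\Lambda/4]$, and let $U_i$ be the component of $f$ in the $i$-th
eigenspace. We regard $U=(U_1,\dots,U_n)$ as a function with values in $\HH$.
It is smooth on $\overline{\Omega_\delta}$ and
\begin{equation}\label{eq:U}
 \Delta U+\mu U=0\ \text{ in }\Omega_\delta,\qquad
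 U=0\ \text{ on }\partial\Omega_\delta,\qquad
 |U|^2=\sum_{j\ge0}\frac{|\Delta^jf|^2}{(1+j)^2\Lambda^{2j}},
\end{equation}
where the last formula comes from \eqref{eq:dual}.

\begin{proposition}\label{prop:normal}
There is $C>0$, and for each $\Lambda\ge1$ there is $\delta_\Lambda>0$, such
that for $\delta\le\delta_\Lambda$ and every $f$ as above
\[
 \int_{\partial\Omega_\delta}|\partial_\nn U|\dd S
 \le e^{C\sqrt\Lambda}\,\|U\|_{L^2(K)} .
\]
\end{proposition}

\subsection{The Deformed Equation}

We work in one collar, with $W:=U\circ F$. Let $\phi,\omega,\eta$ be given by
Proposition \ref{prop:deform}. Since $p>1$, by \eqref{eq:size} we can choose
$\delta_\Lambda$, depending on $\Lambda$ and $\eps$ only, so that $\kappa y<1$
for $\delta\le y\le2\delta$ whenever $\delta\le\delta_\Lambda$. Let $\beta$ be
a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put
\[
 \hat\eta:=\beta(\kappa y)\,\eta,\qquad\nu:=\nu_{\hat\eta},\qquad
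 m:=m_{\hat\eta}.
\]
By \eqref{eq:schwarz} and its consequences, $\hat\eta$ still satisfies
\eqref{eq:eta}. It vanishes for $y\le2\delta$, and \eqref{eq:eik} remains true
where $\kappa y>2$. Moreover, by \eqref{eq:Phi} and \eqref{eq:small},
\begin{equation}\label{eq:coef}
 \|\nu\|\le C\eps,\qquad
 \|\nabla\nu\|\le\frac{C\eps\kappa}{1+\kappa y},\qquad
 \|m\|\le C\eps^2\kappa^2 .
\end{equation}
For the second bound we used that $\nu=0$ where $\kappa y<1$.

Each component of $W$ solves
$\partial\db W_i+\frac{\lambda_i}4F'(z)\tilde F'(\bar z)W_i=0$. We use the
following theorem of Vekua \cite[Chapter I]{Ve}. If $\mathcal D$ is a disc and
$c(z,\zeta)$ is holomorphic in
$\mathcal D\times\{\zeta:\bar\zeta\in\mathcal D\}$, then every solution of
$\partial\db w+c(z,\bar z)w=0$ in $\mathcal D$ is the restriction to
$\zeta=\bar z$ of a function holomorphic in that product. The extension solves
$w_{z\zeta}+cw=0$. We apply this in the discs of centre $z$ and radius $y/2$,
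for $2\delta\le y\le h$, and call the extensions $\mathcal W_i$. For small
$\eps$ we may then define, on $S_\delta$,
\begin{equation}\label{eq:X}
 X_i(z):=\mathcal W_i(z,\bar z+\hat\eta_i(z)),\quad\text{that is,}\quad
 X=\sum_{k\ge0}\frac{\hat\eta^k}{k!}\,\db^kW,
 \qquad\text{and}\qquad V:=e^{-\omega}X .
\end{equation}
The function $V$ is of class $C^2$, and $V=e^{-\omega}W$ for $y\le2\delta$.

\begin{lemma}\label{lem:deformed}
On $S_\delta$ we have $|\Delta V|\le C\eps\,\E[V]$.
\end{lemma}

\begin{proof}
By the chain rule, $\db X=(1+\db\hat\eta)\mathcal W_\zeta$ and
$\partial X-\nu\db X=\mathcal W_z$, where the derivatives of $\mathcal W$ are
evaluated as in \eqref{eq:X}. Applying $\db$ to the second relation gives
\[
 \db(\partial X-\nu\db X)+mX=0 .
\]
We substitute $X=e^\omega V$ and obtain
\begin{multline}\label{eq:V}
 \partial\db V=\nu(\db^2V+\bar q\,\db V)-(c_1\partial V+c_2\db V+c_0V)\\
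 +(\db\nu)(\db V+(\db\omega)V)-(\partial\db\omega-\nu\db^2\omega)V,
\end{multline}
where
\[
 c_1=\db\omega,\qquad c_2=\partial\omega+\nu\bar q-2\nu\db\omega,\qquad
 c_0=\partial\omega\,\db\omega-\nu(\db\omega)^2+m .
\]
By \eqref{eq:small} and \eqref{eq:coef}, the first term on the right of
\eqref{eq:V} and the two terms on its second line are bounded by
$C\eps\,\E[V]$. Also $\|c_1\|+\|c_2\|\le C\eps\kappa$ and
$\|c_0\|\le C\eps^2\kappa^2$. These bounds suffice for the remaining term where
$\kappa y\le2$. Where $\kappa y>2$, the two equations \eqref{eq:eik} say
exactly that $c_0=qc_1$ and $c_0=\bar qc_2$. Hence there
\[
 c_1\partial V+c_2\db V+c_0V=c_0R[V],
\]
which is bounded by $C\eps\kappa^2|R[V]|$.
\end{proof}

\subsection{Interior Bounds and Conclusion}

\begin{lemma}\label{lem:interior}
If $\eps$ is small enough, depending only on $\Omega$, then
$|X|+|\nabla X|\le e^{C\sqrt\Lambda}\|U\|_{L^2(K)}$ for $h/2\le y\le h$.
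\end{lemma}

\begin{proof}
The element $\cosh(s\sqrt\mu)=\sum_k\mu^ks^{2k}/(2k)!$ of $\A$ has norm at most
$e^{C\sqrt\Lambda}$ for $|s|\le1$. By \eqref{eq:U}, the function
$\cosh(s\sqrt\mu)U(\xi)$ is harmonic in $(\xi,s)\in\Omega_\delta\times\R$. The
set $F(\T\times[h/2,h])$ lies in the interior of $K$. The interior estimates
for harmonic functions and the analyticity of $F$ therefore give
\[
 |\db^kW|+|\nabla\db^kW|\le k!\,C^ke^{C\sqrt\Lambda}\|U\|_{L^2(K)}
 \qquad\text{for }h/2\le y\le h,\ k\ge0 .
\]
Since $\|\hat\eta\|+\|\nabla\hat\eta\|\le C\eps$, the series in \eqref{eq:X}
and the differentiated series converge geometrically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
Let $\chi(y)$ be a smooth function with values in $[0,1]$, equal to $1$ for
$y\le h/2$ and to $0$ near $y=h$. By Lemma \ref{lem:deformed},
\[
 |\Delta(\chi V)|\le C\eps\,\E[\chi V]
 +C(1+\kappa)(|V|+|\nabla V|)\mathbf 1_{\{y\ge h/2\}} .
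\]
We insert this in Proposition \ref{prop:hardy}, applied to $\chi V$. We now fix
$\eps$, depending only on $\Omega$, so small that all the previous statements
apply and the term $C\eps^2\int\E[\chi V]^2e^{2\phi}$ is absorbed by the left
side. Then
\[
 \int_{\{y=\delta\}}\kappa|\nabla V|^2e^{2\phi}\dd x
 \le C\int_{\{h/2\le y\le h\}}(1+\kappa)^2(|V|^2+|\nabla V|^2)e^{2\phi}.
\]
On $\{y=\delta\}$ we have $\nabla V=e^{-\omega}\nabla W$, and $\kappa\ge c$ by
\eqref{eq:small}. By \eqref{eq:size}, both $e^{\pm\phi}$ and
$\|e^{\pm\omega}\|$ are at most $e^{C\sqrt\Lambda}$. On the right,
$\kappa+\|\nabla\omega\|\le C\sqrt\Lambda$. So Lemma \ref{lem:interior} gives
\[
 \int_\T|\partial_yW(x,\delta)|\dd x\le e^{C\sqrt\Lambda}\|U\|_{L^2(K)} .
\]
By conformal invariance, the left side is the integral of $|\partial_\nn U|$
over the corresponding component of $\partial\Omega_\delta$. It remains to sum
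over the collars.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It suffices to consider $\lambda\ge1$ and $\overline B\subset\Omega$. Put
$\Lambda=4\lambda$. In this section the constants may also depend on $B$. We
first pass from the boundary to the whole domain.

\begin{lemma}\label{lem:global}
Let $\delta\le\delta_\Lambda$, $f\in E_\lambda(\Omega_\delta)$, and let $U$ be
as in Section \ref{sec:normal}. Then
$\|f\|_{L^2(\Omega_\delta)}\le e^{C\sqrt\lambda}\|U\|_{L^2(K)}$.
\end{lemma}

\begin{proof}
With $H_0=0$ and $H_k=1+\dots+1/k$, consider the $\A$-valued function
\[
 \mathcal N(\xi):=\frac1{2\pi}\sum_{k\ge0}
 \frac{(-\mu|\xi|^2/4)^k}{(k!)^2}\,(\log|\xi|-H_k).
\]
Its $i$-th component is a fundamental solution of $\Delta+\lambda_i$. For
$|\xi|\le\operatorname{diam}\Omega$ we have
$\|\mathcal N(\xi)\|\le e^{C\sqrt\Lambda}(1+|\log|\xi||)$. By \eqref{eq:U} and
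Green's formula,
\[
 U(\xi)=-\int_{\partial\Omega_\delta}\mathcal N(\xi-\xi')\,
 \partial_\nn U(\xi')\dd S(\xi'),\qquad\xi\in\Omega_\delta .
\]
Since $|f|\le|U|$, the claim follows from Minkowski's inequality and
Proposition \ref{prop:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in E_\lambda(\Omega_\delta)$ with $\|f\|_{L^2(\Omega_\delta)}=1$, where
$\delta$ is small in terms of $\lambda$ and $B$. By Lemma \ref{lem:global} and
\eqref{eq:U}, there is $C_1$ such that
\[
 1\le e^{C_1\sqrt\lambda}\sum_{j\ge0}\Lambda^{-2j}\|\Delta^jf\|_{L^2(K)}^2 .
\]
The $j$-th term of the sum is at most $16^{-j}$. So the terms with
$j>J:=\lceil C_1\sqrt\lambda\rceil$ contribute less than $1/2$ to the right
side, and
\begin{equation}\label{eq:trunc}
 1\le e^{C\sqrt\lambda}\max_{j\le J}\Lambda^{-j}\sup_K|\Delta^jf| .
\end{equation}

Fix a compact connected set $K'\subset\Omega$ that contains
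$K\cup\overline B$. The function $\sum_i\cosh(s\sqrt{\lambda_i})U_i(\xi)$ is
harmonic in $\Omega_\delta\times(-1,1)$, with $L^2$ norm at most
$2e^{\sqrt\lambda}$. Hence $f$ extends holomorphically to a fixed connected
neighbourhood of $K'$ in $\C^2$, where it is bounded by $e^{C\sqrt\lambda}$. By
Lemma \ref{lem:smallness}, on a smaller fixed complex neighbourhood of $K$ we
have $|f|\le e^{C\sqrt\lambda}\|f\|_{L^2(B)}^\alpha$, with $\alpha\in(0,1)$
depending only on $\Omega$ and $B$. The Cauchy estimates give, for $j\le J$,
\[
 \Lambda^{-j}\sup_K|\Delta^jf|
 \le\Big(\frac{CJ^2}\Lambda\Big)^je^{C\sqrt\lambda}\|f\|_{L^2(B)}^\alpha
 \le e^{C\sqrt\lambda}\|f\|_{L^2(B)}^\alpha ,
\]
because $J^2\le C\Lambda$. Together with \eqref{eq:trunc}, this shows that
\begin{equation}\label{eq:approx}
 \|f\|_{L^2(\Omega_\delta)}\le e^{C\sqrt\lambda}\|f\|_{L^2(B)}
 \qquad\text{for all }f\in E_\lambda(\Omega_\delta),
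\end{equation}
with $C$ independent of $\lambda$ and $\delta$.

Finally let $f\in E_\lambda(\Omega)$, and choose
$\lambda'\in(\lambda,\lambda+1)$ that is not an eigenvalue of $\Omega$. The
spaces $H^1_0(\Omega_\delta)$ increase as $\delta\to0$, and their union is
dense in $H^1_0(\Omega)$. So the resolvents converge, and so do the spectral
projections on $(0,\lambda']$, see \cite{Dan}. Thus the projections of $f$ on
$E_{\lambda'}(\Omega_\delta)$, extended by zero, converge to $f$ in
$L^2(\Omega)$. We apply \eqref{eq:approx} to them, with $\lambda'$ in place of
$\lambda$, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cost}]
Given $R>0$, there is a finite family of discs in $\Omega$ such that every disc
of radius $R$ in $\Omega$ contains one of them. So the constant in
\eqref{eq:LR} can be chosen to depend only on $\Omega$ and the radius of $B$.
This is hypothesis (1.4) of \cite{AEWZ}. The two estimates are derived from
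that hypothesis, for any bounded domain, in \cite[Section 2]{AEWZ}: see Theorem
5 there, and Theorem 1 with the remark that follows its proof. We apply them to
a subset of $E$ of positive measure that lies in a small disc.
\end{proof}

\section{Proof of Theorem \ref{thm:tubes}}\label{sec:tubes}

We attach a sequence of rooms to a square by means of shrinking tubes. For
$k\ge1$ let $a_k=2^{-k}$, $r_k=a_k/4$ and $\eps_k=r_k^4$. Put
\begin{gather*}
 S=(0,1)\times(-1,0),\qquad
 T_k=\Big(a_k-\frac{\eps_k}2,a_k+\frac{\eps_k}2\Big)\times[0,r_k],\\
 R_k=\Big(a_k-\frac{r_k}2,a_k+\frac{r_k}2\Big)\times(r_k,2r_k),\qquad
 \Omega=S\cup\bigcup_{k\ge1}(T_k\cup R_k).
\end{gather*}
Then $\partial\Omega$ is a Jordan curve of finite length, so \eqref{eq:hp}
holds with $p=1$ \cite[Chapter 6]{Po}.

Let $g_k$ be the normalized first Dirichlet eigenfunction of $R_k$, extended by
zero, and let $u(t)=e^{t\Delta}g_k$ be the heat flow in $\Omega$. By the
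spectral theorem and Jensen's inequality,
\begin{equation}\label{eq:lower}
 \|u(1)\|_{L^2(\Omega)}\ge\exp\big(-\|\nabla g_k\|_{L^2}^2\big)
 =\exp(-2\pi^2r_k^{-2}).
\end{equation}
For the upper bound we use a weighted energy estimate in the style of Davies
\cite{Dav}. Let $\psi=0$ in $R_k$, $\psi=\pi(r_k-\xi_2)/\eps_k$ in $T_k$, and
$\psi=\pi r_k/\eps_k$ in the rest of $\Omega$. The Poincar\'e inequality on the
sections of the tube gives
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega e^{2\psi}u^2
 =-\int_\Omega|\nabla(e^\psi u)|^2
 +\frac{\pi^2}{\eps_k^2}\int_{T_k}e^{2\psi}u^2\le0 .
\]
Hence $\|u(1)\|_{L^2(S)}\le\exp(-\pi r_k^{-3})$.

Suppose that \eqref{eq:LR} holds for a disc $B\subset S$, and take
$\lambda=40r_k^{-2}$. The function $u(1)$ differs from its projection on
$E_\lambda(\Omega)$ by at most $e^{-\lambda}$ in $L^2(\Omega)$. Therefore
\[
 \|u(1)\|_{L^2(\Omega)}
 \le Ce^{C\sqrt\lambda}\big(\exp(-\pi r_k^{-3})+e^{-\lambda}\big)+e^{-\lambda}.
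\]
Since $2\pi^2<40$, this contradicts \eqref{eq:lower} for large $k$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
\emph{Step 1: one solution of $\db\omega_0=G_1$.} The function
$k(z)=\frac1{2\pi}\cot(z/2)$ is a fundamental solution of $\db$ on the
cylinder. Put
\[
 g:=2iy\,\db G_1,\qquad\omega_0:=-2iyG_1+k*g .
\]
Since $\db y=i/2$, we have $\db\omega_0=G_1$. Moreover
\begin{equation}\label{eq:dom}
 \partial\omega_0=-G_1-2iy\,\partial G_1+\mathrm{p.v.}\,k'*g .
\end{equation}
Let $b_Q$ be the sum of $[G_1]_{Q'}$ over the $Q'$ within a large fixed
hyperbolic distance of $Q$. By (F1), $\|b_Q\|_S\le C\|G_1\|_*$. Near $Q^*$, the
supremum of $\|g\|$, and $\ell^{1/2}$ times the $C^{1/2}$ seminorm of $g$, are
at most $Cb_Q$.

We compare the singular integral with the antiholomorphic function
\[
 A(z):=\int k'(\bar z-w)\,g(w)\dd s\dd t,\qquad w=s+it,\quad y>0 .
\]
Let $\psi\in L^{p'}(\T;\A)$, where $p'$ is the conjugate exponent. Up to a
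constant factor, $\int k'(x-iy-w)\overline{\psi(x)}\dd x$ is the derivative of
$\mathcal C\bar\psi$ at $w+iy$. Here conjugation is taken in an orthonormal
basis. By the Cauchy--Schwarz inequality in $t$, and by (F2) and (F3) with
exponent $p'$,
\[
 \Big|\int_\T\big(A(x+iy),\psi(x)\big)\dd x\Big|
 \le C\Big\|\Big(\int\|g(\cdot,t)\|^2\frac{\mathrm dt}t\Big)^{1/2}\Big\|_{L^p}
 \|\psi\|_{L^{p'}}\le C\|G_1\|_*\|\psi\|_{L^{p'}} .
\]
So (F3) applies to $A$, with the bound $C\|G_1\|_*$.

Now let $z\in Q^*$, and put $\rho=|x-s|+y+t$, where $|x-s|$ is the distance in
$\T$. The part of $\mathrm{p.v.}\,k'*g$ that comes from $|w-z|<y/4$ is at most
$Cb_Q$. For $t\le2y$ we have $|k'(\bar z-w)|\le C\rho^{-2}$, and outside that
disc also $|k'(z-w)|\le C\rho^{-2}$. For $t\ge2y$,
\[
 |k'(z-w)-k'(\bar z-w)|\le Cy\rho^{-3}.
\]
Integrating in $s$, we find for every $x'\in I_Q$ that
\[
 r_Q:=\sup_{Q^*}\|\mathrm{p.v.}\,k'*g-A\|
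 \le Cb_Q+C\int_0^{2h}\min\Big\{\frac t\ell,\frac\ell t\Big\}\,
 M\big(\|g(\cdot,t)\|\big)(x')\,\frac{\mathrm dt}t .
\]
Young's inequality in the level and (F1) give $\|r_Q\|_S\le C\|G_1\|_*$. By
\eqref{eq:dom}, it follows that
$\big\||\nabla\omega_0|_Q\big\|_N\le C\|G_1\|_*$.

Next we apply the interior Schauder estimate on $Q^*$ to the equation
$\db(\partial\omega_0)=\partial G_1$, after subtracting a constant from
$\partial\omega_0$. Using \eqref{eq:dom} again,
\[
 [\partial\omega_0]_Q\le Cb_Q+C\operatorname*{osc}_{Q^*}\partial\omega_0
 \le C\Big(b_Q+r_Q+\ell\sup_{Q^*}\|\nabla A\|\Big).
\]
The constant does not depend on the dimension of $\A$, as one sees by testing
with unit vectors. Altogether $\|\nabla\omega_0\|_*\le C\|G_1\|_*$.

\emph{Step 2: the boundary condition.} By the reflection $x\mapsto-x$, we also
obtain $\omega_1$ with $\partial\omega_1=G_2$ and
$\|\nabla\omega_1\|_*\le C\|G_2\|_*$. Both $\omega_0$ and $\omega_1$ are
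harmonic near $\{y=0\}$. The derivative of $(\omega_1-\omega_0)(\cdot,0)$ has
$L^p$ norm at most $C\|G\|_*$. Splitting the Fourier series, we write
\[
 \omega_1-\omega_0=\gamma_+-\gamma_-\qquad\text{on }\{y=0\},
\]
with $\gamma_+$ holomorphic, $\gamma_-$ antiholomorphic, and both bounded in
$\{y>0\}$. By (F2) and (F3), $\|\nabla\gamma_\pm\|_*\le C\|G\|_*$. Put
$\omega=\omega_0+\gamma_+$ and $D=\omega_1+\gamma_--\omega$, and finally
subtract the constant $\omega(ih)$ from $\omega$. This pair satisfies the
equations and the estimate. Its regularity and its continuous dependence on $G$
follow from the explicit formulas and the Schauder estimates.
\end{proof}

We close with the propagation of smallness estimate used in Section
\ref{sec:proof}.

\begin{lemma}\label{lem:smallness}
Let $\mathcal O\subset\C^2$ be a connected open set that contains the closure
of a disc $B\subset\R^2$, and let $\mathcal O'\subset\subset\mathcal O$. There
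are $C>0$ and $\alpha\in(0,1)$ such that every bounded holomorphic function $g$
in $\mathcal O$ satisfies
\[
 \sup_{\mathcal O'}|g|\le C\|g\|_{L^2(B)}^\alpha
 \Big(\sup_{\mathcal O}|g|\Big)^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
With $\mathcal O'$ replaced by a smaller real disc concentric with $B$, this is
Vessella's inequality \cite{Vs}, see also \cite[Theorem 4]{AEWZ}. The
two-constants theorem, applied in each variable in turn, extends it to a
complex polydisc. Hadamard's three-circles theorem, applied along finitely many
chains of balls, extends it to $\mathcal O'$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AEK} V. Adolfsson, L. Escauriaza, C. Kenig, \emph{Convex domains and
unique continuation at the boundary}, Rev. Mat. Iberoamericana 11 (1995),
513--525.

\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang, C. Zhang, \emph{Observability
inequalities and measurable sets}, J. Eur. Math. Soc. 16 (2014), 2433--2475.
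Numbering as in arXiv:1202.4876.

\bibitem{AA} P. Auscher, A. Axelsson, \emph{Weighted maximal regularity
estimates and solvability of non-smooth elliptic systems I}, Invent. Math. 184
(2011), 47--115.

\bibitem{Ba} J. A. B\'arcena-Petisco, \emph{Null controllability of the heat
equation in pseudo-cylinders by an internal control}, ESAIM Control Optim.
Calc. Var. 26 (2020), Paper No. 122.

\bibitem{Bu} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in
the two-dimensional case}, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem{BM} N. Burq, I. Moyano, \emph{Propagation of smallness and control for
heat equations}, J. Eur. Math. Soc. 25 (2023), 1349--1377.

\bibitem{CLL} L. Chen, H. Liu, H. Liu, \emph{Boundary spectral inequalities
from measurable sets on $W^{2,\infty}$ manifolds and their applications},
arXiv:2608.21039.

\bibitem{CMS} R. R. Coifman, Y. Meyer, E. M. Stein, \emph{Some new function
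spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985),
304--335.

\bibitem{Dan} D. Daners, \emph{Dirichlet problems on varying domains},
J. Differential Equations 188 (2003), 591--624.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge
University Press, 1989.

\bibitem{FS} C. Fefferman, E. M. Stein, \emph{Some maximal inequalities}, Amer.
J. Math. 93 (1971), 107--115.

\bibitem{FO} V. Felli, R. Ognibene, \emph{Sharp convergence rate of eigenvalues
in a domain with a shrinking tube}, J. Differential Equations 269 (2020),
713--763.

\bibitem{FI} A. V. Fursikov, O. Yu. Imanuvilov, \emph{Controllability of
Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GR} J. Garc\'ia-Cuerva, J. L. Rubio de Francia, \emph{Weighted Norm
Inequalities and Related Topics}, North-Holland, 1985.

\bibitem{IUY} O. Yu. Imanuvilov, G. Uhlmann, M. Yamamoto, \emph{The Calder\'on
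problem with partial data in two dimensions}, J. Amer. Math. Soc. 23 (2010),
655--691.

\bibitem{JK} D. Jerison, C. Kenig, \emph{Hardy spaces, $A_\infty$, and singular
integrals on chord-arc domains}, Math. Scand. 50 (1982), 221--247.

\bibitem{JL} D. Jerison, G. Lebeau, \emph{Nodal sets of sums of
eigenfunctions}, in Harmonic Analysis and Partial Differential Equations,
University of Chicago Press, 1999, 223--239.

\bibitem{KN} I. Kukavica, K. Nystr\"om, \emph{Unique continuation on the
boundary for Dini domains}, Proc. Amer. Math. Soc. 126 (1998), 441--446.

\bibitem{LR} G. Lebeau, L. Robbiano, \emph{Contr\^ole exact de l'\'equation de
la chaleur}, Comm. Partial Differential Equations 20 (1995), 335--356.

\bibitem{LZ} G. Lebeau, E. Zuazua, \emph{Null-controllability of a system of
linear thermoelasticity}, Arch. Rational Mech. Anal. 141 (1998), 297--329.

\bibitem{Mi} L. Miller, \emph{A direct Lebeau--Robbiano strategy for the
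observability of heat-like semigroups}, Discrete Contin. Dyn. Syst. Ser. B 14
(2010), 1465--1485.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$
weights}, Amer. J. Math. 106 (1984), 533--547.

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales},
Ast\'erisque 95 (1982).

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Ve} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations},
North-Holland, 1967.

\bibitem{Vs} S. Vessella, \emph{A continuous dependence result in the analytic
continuation problem}, Forum Math. 11 (1999), 695--703.

\bibitem{Zh} Q. S. Zhang, \emph{A formula for backward and control problems of
the heat equation}, arXiv:2005.08375.

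\end{thebibliography}
\end{document}
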